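\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Groups of automorphisms that extend to no affine space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a complex semisimple group and let $n\ge 4$. We show that the action of $\Aut(F_n)$ on $G^n$ extends to no ambient affine space, and that the action of $\Out(F_n)$ on the character variety extends to no smooth ambient variety. Both statements persist for subgroups of finite index. This answers in the negative a lifting question which goes back to Magnus. We obtain a similar result for mapping class groups. Moreover, we exhibit three automorphisms of $\C^*\times\C$ generating a group which is not isomorphic to a subgroup of $\Aut(\C^N)$ for any $N$.
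\end{abstract}

\maketitle

\section*{Introduction}

Let $V$ be a complex affine variety and let $\Gamma$ be a finitely generated group of automorphisms of $V$. We ask whether $\Gamma$ is the restriction of a group of polynomial automorphisms. Precisely, we say that the action \textbf{extends} if there are an action of $\Gamma$ on some $\C^N$ and an equivariant closed embedding $V\subset\C^N$. All varieties are over $\C$, and all actions are by algebraic automorphisms.

The question arises when one uses other affine varieties as models for the groups $\Aut(\C^N)$. Dubouloz and Lamy \cite{DL} factorize automorphisms of open surfaces with $\Aut(\C^3)$ in view, and their guiding example is the quadric $\{w^2+uv=1\}$. Its automorphism group is an amalgam of an orthogonal group and a triangular group. Both factors act on $\C^3$, compatibly on their intersection, so this model is a subgroup of $\Aut(\C^3)$.

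The same happens in many other cases. A single automorphism extends as soon as $N$ is large \cite{Kal}, hence so does any action of a free group. Actions of linear algebraic groups extend, and so do all actions on smooth affine curves (see \cite{BFP}). Derksen, Kutzschebauch and Winkelmann \cite{DKW} found a full automorphism group which does not extend, using fixed points of finite subgroups. A finitely generated group of automorphisms is virtually torsion free \cite{BL}, so it requires a different obstruction. Nonlinearity is not one, since $\Aut(\C^2)$ already has nonlinear finitely generated subgroups \cite{Mat}.

The oldest case of the question concerns the free group $F_n$. Its automorphism group acts on $\Hom(F_n,G)=G^n$ (see \cite{Pop} for the resulting subgroups of Cremona groups), and $\Out(F_n)$ acts on the character variety $G^n\git G$. Take $G=\SL_2$. For $n=2$ the character variety is $\C^3$. For $n=3$ it is a hypersurface of $\C^7$, and the action extends to $\C^7$ \cite{Hor,McC}. The question of such a lifting for larger $n$ goes back to Magnus; see \cite{Whi,Hor,Mag,McC}.

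The following example shows where an obstruction may come from. The automorphism
$$\gamma:(\sigma,T)\longmapsto (T\sigma T^{-1},T)$$
of $\SL_2\times\SL_2$ fixes every point of $\{\sigma=1\}$. Its derivative in the normal direction is $T\mapsto\mathrm{Ad}\,T$, a map which represents $4$ in $\pi_3(\GL_3)=\Z$. On the other hand, the Jacobian matrix of an automorphism of $\C^N$ is null-homotopic. So any extension of $\gamma$ must contribute $-4$ in the new directions. Nothing prevents this for $\gamma$ alone. We shall see that the relations of $\Aut(F_4)$ forbid every negative contribution, however many variables are added.

\begin{thm}\label{th:main}
Let $G$ be a connected semisimple group, let $n\ge4$, and let $\Gamma\subset\Aut(F_n)$ be a subgroup of finite index acting on a smooth variety $Y$. Let $f:\Hom(F_n,G)\to Y$ be a $\Gamma$-equivariant morphism. Suppose that
\begin{enumerate}
\item[(a)] $Y$ is topologically contractible, for instance $Y=\C^N$; or
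\item[(b)] $f$ is invariant under conjugation by $G$.
\end{enumerate}
Then $f$ is constant.
\end{thm}

The proof uses the automorphisms $t\mapsto tw$ and a passage to the Zariski closure. Both come from the proof by Formanek and Procesi \cite{FP} that $\Aut(F_n)$ is not linear. We apply them to families of representations, and obtain a positivity statement in $\pi_3$ (lemma \ref{lem:pos}).

Two complements are proved in section \ref{sec:comments}. The first says that the classical action of the mapping class group of the punctured torus on $\C^3$ has no analogue in higher genus.

\begin{thm}\label{th:mod}
Let $\Sigma$ be an orientable surface which is either closed of genus at least $5$, or once punctured of genus at least $2$. Let $\Gamma\subset\Mod(\Sigma)$ be a subgroup of finite index. Then $\Hom(\pi_1\Sigma,\SL_2)\git\SL_2$ has no equivariant closed embedding in a smooth contractible $\Gamma$-variety.
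\end{thm}

The second concerns abstract groups, with no embedding of varieties involved.

\begin{thm}\label{th:abstract}
The solvable group generated by the automorphisms
$$(x,y)\mapsto(x,xy),\qquad (x,y)\mapsto(2x,y),\qquad (x,y)\mapsto(x,y+1)$$
of $\C^*\times\C$ has no faithful action on a smooth irreducible variety with nonzero Euler characteristic. In particular it is not isomorphic to a subgroup of $\Aut(\C^N)$ for any $N$.
\end{thm}

We know of no earlier example of a finitely generated group whose action does not extend. These results limit what the groups $\Aut(\C^N)$ can contain. They do not give the structure of $\Aut(\C^3)$ hoped for in \cite{DL}, and they leave open whether $\Aut(F_n)$ embeds abstractly in some $\Aut(\C^N)$.

\section{The obstruction}

\subsection{Admissible families}\label{sec:families}

Throughout this section $G$ is nontrivial and simply connected. This is harmless in theorem \ref{th:main}, because the universal cover $\tilde G\to G$ induces an equivariant surjection $\tilde G^n\to G^n$.

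\subsubsection*{The degree.}
Let $\alpha$ be an automorphism of a complex topological vector bundle on the sphere $\SU(2)$. The bundle is trivial, so $\alpha$ defines an element $\deg\alpha$ of $\pi_3(\GL_\infty)=\Z$. Pointwise multiplication induces the addition of $\pi_3$. Hence $\deg\alpha$ does not depend on the trivialization, and it is additive under composition. It is also additive in exact sequences and invariant under homotopy.

We choose the sign so that the standard representation of $\SU(2)$ has degree $1$. Integration of the form $\tr(\alpha^{-1}d\alpha)^3$ shows that a representation of $\SU(2)$ with weights $n_1,\dots,n_d$ has degree $\frac12\sum n_i^2$, its Dynkin index.

Fix a homomorphism $j:\SU(2)\to G$ which is nontrivial in each simple factor. We define the degree of an automorphism of a vector bundle on $G$ by pulling back along $j$. Thus
\begin{equation}\label{eq:dynkin}
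\deg r>0\quad\text{for every nontrivial rational representation $r$ of $G$.}
\end{equation}

\subsubsection*{Families.}
A \textbf{family} of representations of a group over a variety $W$ is a homomorphism $\theta$ from this group to the group of automorphisms, over the identity of $W$, of an algebraic vector bundle $E$. We write $\theta_T$ for the representation on the fiber over $T\in W$.

Let $A$ be a free group of finite rank at least $2$, and put $F'=\langle t\rangle*A$. For $w\in A$, let $k_w\in\Aut(F')$ be the identity on $A$ and send $t$ to $tw$. Then $k_wk_{w'}=k_{ww'}$.

Fix a homomorphism $z:A\to G$ with Zariski dense image. Such homomorphisms form a Zariski dense subset of $\Hom(A,G)$, since almost every pair of elements in a compact form of $G$ generates a dense subgroup. As $G$ is connected, every subgroup of finite index in $A$ still has Zariski dense image.

We call a family $\theta$ of representations of $F'$ over $G$ \textbf{admissible} if there is a subgroup $B\subset A$ of finite index such that
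\begin{equation}\label{eq:adm}
\theta_{Tz(w)}\simeq\theta_T\circ k_w\qquad\text{for all }T\in G,\ w\in B.
\end{equation}
For example, let $\rho_T:F'\to G$ be equal to $z$ on $A$ and send $t$ to $T$. Then $\rho_{Tz(w)}=\rho_T\circ k_w$. So $r\circ\rho_T$ is admissible for every rational representation $r$ of $G$.

\subsection{Proof of the theorem}

We may assume that $\Gamma$ is normal in $\Aut(F_n)$. Write $F_n=\langle s\rangle*F'$ with $F'=\langle t\rangle*A$, so that $A$ has rank $n-2\ge2$. A point of $\Hom(F_n,G)$ is a pair $(\sigma,\rho)$, where $\sigma$ is the image of $s$ and $\rho\in\Hom(F',G)$. An automorphism $\varphi$ acts by precomposition with $\varphi^{-1}$. We extend automorphisms of $F'$ to $F_n$ by fixing $s$.

\subsubsection*{A family of derivatives.}
For $x\in F'$, let $\gamma_x\in\Aut(F_n)$ be the identity on $F'$ and send $s$ to $x^{-1}sx$. The map $x\mapsto\gamma_x$ is a homomorphism, and
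$$\gamma_x\cdot(\sigma,\rho)=(\rho(x)\sigma\rho(x)^{-1},\rho),\qquad k_w\gamma_xk_w^{-1}=\gamma_{k_w(x)}.$$
The subgroup $C=\{x\in F':\gamma_x\in\Gamma\}$ is characteristic and of finite index in $F'$. It fixes every point of $Z=\{\sigma=1\}$, hence every point of $f(Z)$.

Fix $z$ as in paragraph \ref{sec:families}, and put $y_T=f(1,\rho_T)$. Since $Y$ is smooth, the derivatives of the $\gamma_x$ at the points $y_T$ form a family $\theta'$ of representations of $C$ over $G$. Let $B=\{w\in A:k_w\in\Gamma\}$. For $w\in B$, the automorphism $k_w$ of $Y$ sends $y_{Tz(w)}$ to $y_T$. Its derivative is an isomorphism $\theta'_{Tz(w)}\simeq\theta'_T\circ k_w$. Therefore the induced family $\theta=\mathrm{Ind}_C^{F'}\theta'$ is admissible.

\subsubsection*{Vanishing of the degree.}
We claim that $\deg\theta'(x)=0$ for all $x\in C$.

In case (a), the tangent bundle of $Y$ is topologically trivial. The derivative of $\gamma_x$ is then a continuous map $Y\to\GL_{\dim Y}$, and this map is null-homotopic.

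In case (b), note that the derivative of $\gamma_x$ is an automorphism of the pull-back of the tangent bundle to the whole of $Z$. Deform $z$ to the trivial homomorphism. We may then compute the degree along the map $g\mapsto f(1,j(g),1,\dots,1)$ from $\SU(2)$ to the fixed locus of $\gamma_x$ in $Y$. This map is invariant under conjugation, so it factors through the trace $\SU(2)\to[-2,2]$. The claim follows.

Choose $m\geq 1$ with $t^m\in C$. Then $\theta(t^m)$ is a direct sum of automorphisms $\theta'(x^{-1}t^mx)$, so $\deg\theta(t)=0$. By lemma \ref{lem:pos} below, the semisimplification of $\theta_T$ is independent of $T$. Hence the composition factors of the $\theta'_T$ lie in a finite set independent of $T$.

The graded pieces of $\mathcal O_{Y,y_T}$ are symmetric powers of the dual of $\theta'_T$. So there is a \emph{countable} set $\mathcal S$ of irreducible representations of $C$ which contains the composition factors of $\mathcal O_{Y,y_T}/\m^k$ for all $T$ and all $k$.

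\subsubsection*{Conclusion.}
For a nontrivial irreducible rational representation $r$ of $G$, the function $T\mapsto\tr r(T^m)$ is not constant. Thus, for $T$ outside a countable union of proper subvarieties, none of the representations $r\circ\rho_T|_C$ belongs to $\mathcal S$. These representations are irreducible, because $\rho_T(C)$ is Zariski dense.

Take such a $T$, and let $f_T=f(\,\cdot\,,\rho_T):G\to Y$. The map
$$f_T^*:\mathcal O_{Y,y_T}/\m^k\longrightarrow\mathcal O_{G,1}/\m^k$$
is $C$-equivariant, where $C$ acts on the right-hand side through $\rho_T$ and conjugation. By density its image is a $G$-submodule. By the choice of $T$ this submodule has no nontrivial irreducible summand. As $k$ is arbitrary, $f_T$ is invariant under conjugation. The $\rho_T$ so obtained, for varying $z$ and $T$, are Zariski dense in $\Hom(F',G)$. Hence
\begin{equation}\label{eq:inv}
f(g\sigma g^{-1},\rho)=f(\sigma,\rho)\qquad\text{for all }g,\sigma,\rho.
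\end{equation}

For $\varphi\in\Aut(F_n)$, the morphism $f\circ\varphi$ satisfies the hypotheses of the theorem, once the action of $\Gamma$ on $Y$ is twisted by $\varphi$. So it also satisfies \eqref{eq:inv}. Taking $\varphi(s)=sx^{-1}$ with $x\in F'$, we get
$$f(g\sigma g^{-1}h,\rho)=f(\sigma h,\rho)\qquad\text{for }h\in\rho(F').$$
By density this holds for all $h\in G$ and all $\rho$. Put $h=\sigma^{-1}h'$. We see that $f(h',\rho)$ is unchanged when $h'$ is multiplied on the left by a commutator. Since $G$ is perfect, $f$ does not depend on the image of $s$. Permuting the basis of $F_n$, we conclude that $f$ is constant. \qed

\begin{lem}\label{lem:pos}
Let $\theta$ be an admissible family. Then $\deg\theta(t)\ge0$. If $\deg\theta(t)=0$, the semisimplification of $\theta_T$ is independent of $T$.
\end{lem}

\begin{proof}
We repeatedly use the following observation. If the rank of a map of vector bundles on $G$ is invariant under the translations by $z(B)$, then it is constant. Indeed, every orbit of $z(B)$ meets the open set where the rank is maximal.

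Let $\mathcal A_T\subset\End(E_T)$ be the algebra spanned by $\theta_T(F')$. Let $J_T$ be its radical, which is the kernel of the form $\tr(\alpha\beta)$ on $\mathcal A_T$. By noetherianity, the $\mathcal A_T$ are spanned by finitely many of the sections $\theta(x)$. By \eqref{eq:adm}, the isomorphism class of the pair $(\mathcal A_T,E_T)$ is invariant under translation by $z(B)$.

The observation shows successively that the $\mathcal A_T$, the $J_T$ and the $J_T^iE_T$ form vector bundles. The quotients $J^iE/J^{i+1}E$ carry admissible families. By additivity of the degree, we may assume that every $\theta_T$ is semisimple.

In the same way, the centers of the $\mathcal A_T$ form a bundle of algebras, whose fibers are products of copies of $\C$. It defines a finite \'etale cover of $G$, which is trivial since $G$ is simply connected. So $E=\bigoplus E_i$, where the fibers of the $E_i$ are the isotypic components of $\theta_T$.

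Let $\chi_i(T,x)$ be the character of $E_i$. For $w\in B$, the function $\chi_i(Tz(w),k_w^{-1}x)$ agrees for each $T$ with some $\chi_{i'}(T,x)$. As $G$ is irreducible, the same $i'$ works for all $T$. Thus $B$ permutes the $\chi_i$, and a subgroup of finite index fixes them all. Each $E_i$ is therefore admissible. So we may assume that $\theta_T$ is the sum of $e$ copies of an irreducible representation. The integer $e$ is constant, because $\dim\mathcal A_T$ is.

Write $\theta_1\simeq\eta^{\oplus e}$ with $\eta:F'\to\GL(U)$ irreducible. For $h\in\GL(U)$, let $\eta^h$ be the representation which equals $\eta$ on $A$ and sends $t$ to $\eta(t)h$. Let $L\subset G\times\GL(U)$ be the Zariski closure of the group $\{(z(w),\eta(w)):w\in B\}$. By \eqref{eq:adm}, the identity
\begin{equation}\label{eq:trace}
\tr\theta_g(x)=e\,\tr\eta^h(x)\qquad(x\in F')
\end{equation}
holds for $(g,h)=(z(w),\eta(w))$. Both sides are regular in $(g,h)$, so it holds on $L$.

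The projection $L\to G$ is surjective. It splits on Lie algebras by Levi's theorem. Since $G$ is semisimple and simply connected, there is a rational representation $r:G\to\GL(U)$ whose graph lies in $L$.

By \eqref{eq:trace}, $\eta^{r(T)}$ has the character of the irreducible constituent of $\theta_T$, hence is isomorphic to it. The spaces $M_T=\Hom_{F'}(\eta^{r(T)},\theta_T)$ thus have constant dimension $e$ and form a vector bundle $M$. Evaluation gives $M\otimes U\simeq E$, with $t$ acting by $1\otimes\eta(t)r(T)$. Consequently
$$\deg\theta(t)=e\deg r.$$
By \eqref{eq:dynkin} this is positive unless $r$ is trivial. In that case $\theta_T\simeq\eta^{\oplus e}$ for all $T$.
\end{proof}

\section{Comments and complements}\label{sec:comments}

We first translate theorem \ref{th:main} into the language of Fricke characters. We then prove theorems \ref{th:mod} and \ref{th:abstract}.

\subsection{Relations with the question of Magnus}

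Let $R_n=\C[\SL_2^n]^{\SL_2}$ be the algebra generated by the trace functions of the elements of $F_n$. It is classically presented as a quotient of a polynomial ring in $2^n-1$ variables. The next corollary applies to this presentation and to every other one.

\begin{cor}
Let $n\ge4$, and let a subgroup $\Gamma$ of finite index in $\Aut(F_n)$ or $\Out(F_n)$ act on a smooth finitely generated $\C$-algebra $P$. Then every equivariant homomorphism $P\to R_n$ has image $\C$. In particular, the action on $R_n$ does not lift to any polynomial ring in finitely many variables.
\end{cor}

\begin{proof}
Apply theorem \ref{th:main}(b) to $\SL_2^n\to\mathrm{Spec}\,R_n\to\mathrm{Spec}\,P$.
\end{proof}

\subsection{Mapping class groups}

Here a single Dehn twist replaces the automorphisms $k_w$, and Goldman's symplectic form replaces the degree.

Let $S$ be a closed oriented surface of genus at least $2$ with a marked point $*$, and put $\pi=\pi_1(S,*)$. Let $\theta$ be a family of representations of $\pi$ over a smooth variety $W$. A tangent vector at $b\in W$ determines a class in $H^1(S,\End\theta_b)$. The cup product and the trace then define a $2$-form $\omega_\theta$ on $W$ \cite{AB,Go1}. We use three properties of this form.

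(i) Up to a universal nonzero factor, $\omega_\theta$ represents $\int_S\mathrm{ch}_2(\mathcal E)$, where $\mathcal E$ is the bundle on $S\times W$ associated with $\theta$. This is the Chern--Weil formula for a connection which extends the flat connections along $S$.

(ii) The form $\omega_\theta$ depends only on the characters of the $\theta_b$. Indeed, after a dominant generically finite base change, the family is block triangular with irreducible diagonal blocks. The trace of a product of block triangular matrices involves only the diagonal blocks.

(iii) Let $c\in\pi$ be a nonseparating simple loop. Write $\pi$ as the corresponding HNN extension, with stable letter $t$, so that the Dehn twist $\tau$ fixes the vertex group and sends $t$ to $tc$. For a representation $\eta$ and an element $h$ commuting with $\eta(c)$, let $\eta^h$ be obtained by replacing $\eta(t)$ with $\eta(t)h$. The deformation $\eta^{\exp(\varepsilon X)}$ is Poincar\'e dual to the cycle $c\otimes X$ \cite{Go2}. So its pairing with a deformation $\dot\eta$ is $\pm\tr\big(X\dot\eta(c)\eta(c)^{-1}\big)$.

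\begin{proof}[Proof of theorem \ref{th:mod}]
Suppose that the character variety of $\Sigma$ is equivariantly embedded in a smooth contractible $\Gamma$-variety $Y$.

\emph{The family.} If $\Sigma$ is punctured, write $\Sigma=S\setminus\{*\}$ and let $p:\Sigma\to S$ be the inclusion. If $\Sigma$ is closed of genus $g\ge5$, we use a branched cover, as in Kodaira's construction \cite{Kod}. Take $S$ of genus $2$ and $d=g-2$. Send the standard generators $a_1,b_1,a_2,b_2$ of $\pi_1(S\setminus\{*\})$ to the permutations $(12)$, $(23)$, $(1\,2\cdots d)$ and $1$. The loop around $*$ goes to a $3$-cycle, so the associated branched cover has genus $d+2=g$. We call it $p:\Sigma\to S$. Its monodromy is the full symmetric group, so it has no nontrivial deck transformation.

In both cases a normal subgroup $\Gamma'$ of finite index in $\Mod(S,*)$ lifts to $\Gamma$. The morphism
$$q:\Hom(\pi,\SL_2)\to Y,\qquad\rho\mapsto[\rho\circ p_*]$$
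is $\Gamma'$-equivariant. The group $\Mod(S,*)$ contains $\pi$ as the point-pushing subgroup, which acts on $\pi$ by inner automorphisms \cite[\S4.2 and \S8.1]{FM}. Thus $\pi'=\pi\cap\Gamma'$ fixes each point $q(\rho)$. Let $\theta'_\rho$ be its representation on the tangent space of $Y$ at this point, and put $\theta=\mathrm{Ind}_{\pi'}^\pi\theta'$. As in the proof of theorem \ref{th:main},
\begin{equation}\label{eq:twist}
\theta_{\rho\circ\varphi}\simeq\theta_\rho\circ\varphi\qquad(\varphi\in\Gamma').
\end{equation}

Let $\tilde S$ be the universal cover of $S$. The bundle associated with $\theta'$ is a pull-back of the vertical tangent bundle of $(\tilde S\times Y)/\pi'$. This space has the homotopy type of a surface, so $\mathrm{ch}_2$ vanishes. The bundle associated with $\theta$ is the direct image under a finite covering, so its $\mathrm{ch}_2$ vanishes too. By (i), \emph{the form $\omega_\theta$ is exact on every smooth variety mapping to $\Hom(\pi,\SL_2)$.}

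\emph{The eigenvalues do not wind.} Choose representations $\rho_b$, parametrized by a smooth irreducible curve $D$, such that $\tr\rho_b(c)$ is not constant and $\rho_b\circ p_*$ is irreducible. They can be obtained from a surjection $\pi\to F_2$ which sends $c$ to a generator. Write $\theta_b=\theta_{\rho_b}$.

Let $\lambda_0^{\pm1}$ be the eigenvalues of $\rho_b(c)$. Let $\lambda_1,\dots,\lambda_k$ be the distinct eigenvalues of $\theta_b(c)$, with multiplicities $m_1,\dots,m_k$. After passing to an open subset of a finite cover of $D$, these are invertible regular functions, the multiplicities are constant, and $\lambda_0\neq\pm1$.

Since $\lambda_0$ is not constant, there is a loop $\kappa$ in $D$ along which its winding number $\nu_0$ is nonzero. Let $\nu_i$ be the winding number of $\lambda_i$ along $\kappa$. For $\mu\in\C^*$, let $h_0(b,\mu)$ act by $\mu^{\pm\nu_0}$ on the eigenlines of $\rho_b(c)$. Let $h(b,\mu)$ act by $\mu^{\nu_i}$ on the generalized eigenspaces of $\theta_b(c)$.

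Choose $m\ge1$ with $\tau^m\in\Gamma'$. For all but countably many $b$, every relation $\prod_{i\ge0}\lambda_i(b)^{e_i}=1$ holds identically on $D$, and so implies $\sum e_i\nu_i=0$. For such $b$, the pair $(h_0,h)$ lies in the Zariski closure of the cyclic group generated by $(\rho_b(c)^m,\theta_b(c)^m)$. Apply \eqref{eq:twist} to the powers of $\tau^m$ and pass to this closure. We find that the two families
$$\theta_{\rho_b^{h_0(b,\mu)}}\qquad\text{and}\qquad\theta_b^{\,h(b,\mu)}$$
over $D\times\C^*$ have the same characters. By (ii) they define the same $2$-form, which is therefore exact. By (iii) this form is
$$\pm\sum_{i\ge1}m_i\nu_i\,\frac{d\lambda_i}{\lambda_i}\wedge\frac{d\mu}{\mu}.$$
Integrating over $\kappa\times\{|\mu|=1\}$ gives $\sum_{i\ge1}m_i\nu_i^2=0$. Hence $\nu_i=0$ for all $i\ge1$.

\emph{An eigenvalue which winds.} The push of $*$ along $c$ is the end of an isotopy of $S$ which rotates once an annulus $\mathbb A$ around $c$, with $*\in\mathbb A$. The final diffeomorphism is the identity on $\mathbb A$. Parallel transport along the isotopy lifts it to the flat bundle $\mathrm{Ad}\,\rho_b$, and this lift acts over $\mathbb A$ by $\mathrm{Ad}\,\rho_b(c)^{\pm1}$. For a suitable $l\ge1$ we have $c^l\in\pi'$, and the corresponding diffeomorphism of $\Sigma$ is the identity on $R=p^{-1}(\mathbb A)$.

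Take $b$ such that $\lambda_0(b)$ is not a root of unity. The tangent space of the character variety at $q(\rho_b)$ is $H^1(\Sigma,p^*\mathrm{Ad}\,\rho_b)$. Over $R$ the local system splits as $\mathcal L\oplus\C\oplus\mathcal L^{-1}$, according to the eigenvalues $\lambda_0^2,1,\lambda_0^{-2}$. The summands $\mathcal L^{\pm1}$ have no cohomology on $\partial R$. Extension by zero then shows that the tangent space surjects onto $H^1(R,\mathcal L^{\pm1})$.

These two spaces have dimension $-\chi(R)>0$, and $c^l$ acts on them by the two scalars $\lambda_0^{\pm2l}$. Hence $\lambda_0^{2l}$ is an eigenvalue of $\theta'_b(c^l)$, and so of $\theta_b(c^l)$. It follows that $\lambda_i^l=\lambda_0^{2l}$ on $D$ for some $i\ge1$. Then $\nu_i=2\nu_0\ne0$, a contradiction.
\end{proof}

\subsection{Abstract homomorphisms}

For an abstract action no fixed point is given in advance. We find one modulo a prime, by the counting argument used for finite $\ell$-groups (see \cite{Ser,DKW}). We then let its stabilizer act on jets, following Bass and Lubotzky \cite{BL}.

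\begin{thm}\label{th:relation}
Let $Y$ be a smooth irreducible variety with $\chi(Y)\ne0$, and let $a,b,u\in\Aut(Y)$. Suppose that $c=aba^{-1}b^{-1}$ commutes with $a$ and $b$, and that $cuc^{-1}=u^2$. Then $u$ has finite order.
\end{thm}

\begin{proof}
Spread out $Y,a,b,u$ to a smooth integral scheme $\mathcal Y$ over a finitely generated subring $R\subset\C$ which is smooth over $\Z$. Let $e=\dim\mathcal Y$. Fix a prime $\ell>e$ which does not divide $\chi(Y)$. After localizing $R$, the prime $\ell$ is invertible and all the geometric fibers have Euler characteristic $\chi(Y)$ in \'etale cohomology with compact supports.

There are infinitely many primes $p$ such that $\ell$ divides the order of $2$ modulo $p$. For instance, take primitive prime divisors of the numbers $2^{\ell^k}-1$. Choose a maximal ideal of $R$ whose residue characteristic is such a prime $p$. Over a suitable finite extension $\mathbb F$ of the residue field, Frobenius acts trivially on the compactly supported cohomology of the fiber with coefficients in $\Z/\ell$. The trace formula \cite{Del} gives
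$$\#\mathcal Y(\mathbb F)\equiv\chi(Y)\not\equiv0\pmod\ell.$$
For $Y=\C^N$ this only says that $\ell$ does not divide $\#\mathbb F^N$.

The group $\langle a,b\rangle$ thus has an orbit in $\mathcal Y(\mathbb F)$ whose cardinality $m$ is prime to $\ell$. Let $y$ be a point of this orbit. In a nilpotent group, a subgroup of index $m$ is subnormal and so contains all $m$-th powers. Hence $a^m$ and $b^m$ fix $y$. Some power $v=u^k$, with $k\ge1$, also fixes $y$.

Let $(\mathcal O,\m)$ be the local ring of $\mathcal Y$ at the closed point underlying $y$. Let $Q_i$ be the finite group of automorphisms of $\mathcal O/\m^i$ generated by $a^m$, $b^m$ and $v$, for $i\ge2$. It acts trivially on the residue field. The kernel of $Q_i\to\GL(\m/\m^2)$ acts trivially on the graded pieces of $\mathcal O/\m^i$, so it is a $p$-group.

Suppose that $u$ has infinite order. By Krull's intersection theorem the order of $v$ in $Q_i$ is unbounded, while its prime-to-$p$ part is bounded. Fix $i$ such that $p$ divides this order. The commutator $[a^m,b^m]=c^{m^2}$ conjugates $v$ to its $2^{m^2}$-th power. If this commutator has order $\nu$ in $Q_i$, then $2^{m^2\nu}\equiv1\pmod p$. Therefore $\ell$ divides $\nu$.

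The image of $\langle a^m,b^m\rangle$ in $Q_i$ is nilpotent, so it is the product of its Sylow subgroups. We have just seen that its Sylow $\ell$-subgroup is not abelian. This subgroup acts faithfully on $\m/\m^2$, a vector space of dimension at most $e$ in characteristic $p\ne\ell$. But such a representation of a nonabelian $\ell$-group has dimension at least $\ell$. This contradicts $\ell>e$.
\end{proof}

\section{Examples}

We first apply theorem \ref{th:relation} to a surface. We then look at the hypotheses of theorem \ref{th:main}.

\subsection{Automorphisms of $\C^*\times\C$}

Let $a$, $b$, $u$ be the three automorphisms of theorem \ref{th:abstract}, in that order. They generate a multiplicative variant of the nonlinear solvable group of Cornulier \cite{Cor}. We compute
$$c=aba^{-1}b^{-1}:(x,y)\mapsto(x,2y).$$
This map commutes with $a$ and $b$, and $cuc^{-1}=u^2$. The group $\langle a,b,u\rangle$ is an extension of the nilpotent group $\langle a,b\rangle$ by a group of translations $(x,y)\mapsto(x,y+P(x))$, so it is solvable. Since $u$ has infinite order, theorem \ref{th:relation} proves theorem \ref{th:abstract}. The same example shows that the hypothesis on the Euler characteristic cannot be dropped.

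\subsection{A family which is not admissible}

For $G=\SL_2$, let $A$ act trivially on $\C^4$, and let $t$ act by $\mathrm{diag}(T,T^{-1})$. This family has degree $0$ and a nonconstant character. Such a compensation is what allows the automorphism $\gamma$ of the introduction to extend on its own. Lemma \ref{lem:pos} says that it is incompatible with \eqref{eq:adm}.

The identity map of $G^n$ shows that some hypothesis such as (a) or (b) is needed in theorem \ref{th:main}. For this map $\deg\theta(t)=\deg\mathrm{Ad}>0$.

\subsection{Free groups of rank two and three}

The equivariant maps $\SL_2^2\to\C^3$ and $\SL_2^3\to\C^7$ recalled in the introduction satisfy both (a) and (b), and they are not constant. So the bound $n\ge4$ is optimal. For $n=3$ the proof fails because $A$ is cyclic and cannot be Zariski dense in $G$.

\begin{rem}
In theorem \ref{th:main} the morphism $f$ provides the fixed points along which we differentiate. For an arbitrary faithful action of $\Aut(F_n)$ on $\C^N$ we do not know how to produce them. This is why the abstract embedding problem for $\Aut(F_n)$ is not settled here.
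\end{rem}

\end{document}
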